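\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[A short proof of orbit classification]{A short proof of orbit classification for actions of homeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Orbit Classification Theorem of Chen and Mann, which describes the orbits of homeomorphism and diffeomorphism groups acting on finite-dimensional CW complexes. The main step is a single commutator of two products of disjointly supported flows. It treats all regularities and all manifolds, compact or not, at the same time, and it needs no simplicity theorem.
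\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected manifold. Write $\Homeo_c(M)$ and $\Diff^r_c(M)$ for the groups of homeomorphisms and $C^r$ diffeomorphisms that can be reached from the identity by a compactly supported isotopy. These groups act on the space $\Conf_n(M)$ of $n$-element subsets of $M$, on some of its covers and, in the differentiable case, on bundles made from jets. Chen and Mann \cite[Theorem 1.3]{CM} showed that these examples account for all orbits in finite dimension. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Orbit Classification Theorem]\label{thm:main}
Let $M$ be a connected manifold and $N$ a finite-dimensional CW complex.
\begin{enumerate}
\item Let $\Homeo_c(M)$ act on $N$, where either $N$ is countable or the action is weakly continuous. Then each orbit other than a point is the image, under a continuous injection, of a connected cover of some $\Conf_n(M)$.
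\item Let $M$ have a $C^r$ structure, $1\le r\le\infty$, and let $\Diff^r_c(M)$ act weakly continuously on $N$. Then each orbit other than a point is the image, under a continuous injection, of a space $\tilde J/\Gamma$. Here $\tilde J$ is a connected cover of the $r$-jet bundle over some $\Conf_n(M)$, and $\Gamma$ is a subgroup of the extended jet group, acting fiberwise.
\end{enumerate}
\end{thm}

All actions are by homeomorphisms, and manifolds are second countable and without boundary. Weak continuity and the jet terminology are recalled in Section \ref{sec:small}. The word ``countable'' in (1) is discussed below.

\subsection{History and earlier work}
Theorem \ref{thm:main} is the starting point of Chen and Mann's answers to questions of Ghys, Hurtado, Militon and Rubin; see \cite[\S1]{CM}. Theirs is the only proof we know of. It analyzes a point stabilizer $A$ in the following steps.
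\begin{enumerate}
\item[a)] The group $A$ contains everything supported in some ball \cite[Lemma 2.9]{CM}. This uses projections to the factors of a product, a normalizer argument, and the simplicity theorems of Anderson \cite{Anderson} and Thurston \cite{Thurston}.
\item[b)] The group $A$ is transitive off a finite set $X$, with a variant in dimension one \cite[Lemma 2.11]{CM}. So the ball can be moved around, and fragmentation applies.
\item[c)] For homeomorphisms, the Edwards--Kirby deformation theorem and the local connectedness of the stabilizer $\Stab(X)$ produce the covering \cite[Proposition 2.13, Theorem 2.14]{CM}. For diffeomorphisms, a blow-up construction leads to jets \cite[Lemma 2.17]{CM}.
\item[d)] For noncompact $M$, the results are compared along an exhaustion \cite[\S3]{CM}.
\end{enumerate}

\subsection{Results}
We replace a), b) and d) by one argument, which proves the following. The topology and the notion of codimension are specified in Section \ref{sec:small}, and $\Diff^0$ means $\Homeo$.

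\begin{thm}\label{thm:small}
Let $0\le r\le\infty$, and let $A\subset\Diff^r_c(M)$ be a closed subgroup of codimension at most $d$. Then there is a set $X\subset M$ of at most $2d$ points such that
\[ \Diff^r_c(M-X)\subset A\subset \Stab(X). \]
\end{thm}

We \emph{define} $X$ to be the set of points having no neighborhood $U$ with $\Diff^r_c(U)\subset A$. Both inclusions then come for free, given fragmentation, and the only issue is that $X$ is finite. This follows from Lemma \ref{lem:key}: if each of $2d+1$ disjoint balls carries a pair of flows, then the commutator of one of the pairs lies in $A$. Step c) also becomes elementary. For homeomorphisms, the sheets of the covering are just the orbits of groups supported in unions of balls, and for diffeomorphisms a cutoff function replaces the blow-up.

Beyond textbook material, we quote two results, both also used in \cite{CM}: fragmentation and automatic continuity. We use no simplicity theorem, and the work of Edwards and Kirby enters only through these two results. The classification of transitive actions \cite[Theorem 1.1]{CM} follows in a few lines (Corollary \ref{cor:transitive}).

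\para{Sources of the ideas}
The notion of codimension, and the use of commuting flows to produce discs that inject modulo $A$, are due to Chen and Mann, who use them for step b). Taking the commutator of two elements whose supports overlap in only one ball is a familiar device in proofs of automatic continuity; see \cite{Rosendal} and \cite[\S3]{Mann}. Statements shaped like Theorem \ref{thm:small}, with a similarly defined exceptional set, occur for confined subgroups \cite{Chaudkhari, MatteBon}. Lemmas \ref{lem:generate}, \ref{lem:fix}, \ref{lem:cutoff} and \ref{lem:jetcover} use classical techniques. What we believe to be new is Lemma \ref{lem:key} and the resulting route to the theorem.

\para{Automatic continuity}
Part (1) is printed in \cite{CM} with no countability hypothesis. One is implicit there, because the automatic continuity theorem needs a separable target. It cannot simply be dropped: $\Homeo_c(M)$ acts freely on a discrete copy of itself, which is a $0$-dimensional complex. We in fact prove (1), for any action on any finite-dimensional complex, for every orbit that meets only countably many cells. This condition is also necessary, since a connected cover of $\Conf_n(M)$ is $\sigma$-compact.

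\para{Structure of the paper}
\begin{itemize}
\item In Section \ref{sec:small} we prove Theorem \ref{thm:small}, and then examine what happens at the points of $X$.
\item In Section \ref{sec:orbit} we deduce Theorem \ref{thm:main}.
\end{itemize}

\section{Subgroups of finite codimension}\label{sec:small}

\subsection{Topological preliminaries}
Fix $r\in\{0,1,\dots,\infty\}$, and put $G=\Diff^r_c(M)$ and $m=\dim M\ge1$. If $r\ge1$, we give $M$ a compatible smooth structure. A \emph{ball} is an open subset of $M$ identified with $\R^m$ by a chart. We write $[f,g]=fgf^{-1}g^{-1}$, and $\Stab(X)$ for the setwise stabilizer of $X$ in $G$.

For compact $K\subset M$, let $G_K$ be the topological group of elements of $G$ supported in $K$, with the $C^r$ topology. We call a subset of $G$ open if it meets every $G_K$ in an open set. For compact $M$ this is the usual topology. In general, left and right translations are homeomorphisms of $G$, and a map out of $G$ is continuous exactly when it is continuous on every $G_K$. An action is \emph{weakly continuous} if its restriction to every $G_K$ is continuous. We will use only the consequence that its orbit maps $g\mapsto gy$ are continuous on $G$.

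Let $U\subset M$ be open. An \emph{isotopy in $U$} is a path starting at the identity in some $G_K$ with $K\subset U$, and a \emph{flow in $U$} is a continuous homomorphism $t\mapsto f^t$ from $\R$ to such a $G_K$. The endpoints of isotopies in $U$ form the subgroup $G(U)=\Diff^r_c(U)$. Note that $gG(U)g^{-1}=G(gU)$.

\begin{thm}[Fragmentation]\label{thm:frag}
If $U$ is a union of open sets $U_i$, then the groups $G(U_i)$ generate $G(U)$.
\end{thm}

For $r=0$ see \cite[Corollary 1.3 and its proof]{EK}. For $r\ge1$ it is proved with a partition of unity; see \cite[Chapter 2]{Banyaga}.

We will twice use the following form of the shrinking tricks of Alexander \cite{Alexander} and Anderson \cite{Anderson}.

\begin{obs}\label{obs:shrink}
Let $r=0$, let $B=\R^m$ be a ball, and let $f\in G(B)$ be supported in $D=\{|v|\le R\}$. If $h_k\in G(B)$ and $h_k(D)= 2^{-k}D$, then $[f,h_k]\to f$ in $G_D$.
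\end{obs}

\begin{proof}
The element $h_kf^{-1}h_k^{-1}$ is supported in $2^{-k}D$, so it tends to the identity.
\end{proof}

The next lemma takes the place of the simplicity theorems. For $r\ge1$ its proof is the usual one that vector fields are sums of brackets, followed by Euler's method (compare \cite{CHMM}).

\begin{lem}\label{lem:generate}
Let $B$ be a ball. A closed subgroup $A\subset G$ that contains $[f^1,g^1]$ for all flows $f^t,g^t$ in $B$ contains $G(B)$.
\end{lem}

\begin{proof}
Suppose first that $r=0$, and let $f\in G(B)$ be supported in $D=\{|v|\le R\}$. Choose flows $u^t,w^t$ in $B$ such that $u^1(v)=v/2$ on $D$ and $w^1$ moves the support of $u^1$ off itself. Then $h=[u^1,w^1]$ equals $v/2$ on $D$. Conjugates of flows are flows, so $A$ contains both $h$ and $fhf^{-1}$. Hence it contains $[f,h^k]=(fhf^{-1})^kh^{-k}$, and so $f\in A$ by Observation \ref{obs:shrink}.

Now let $r\ge1$. Subdividing isotopies shows that $G(B)$ is generated by elements $f$ with $\sup\|Df-I\|<1$. To show that such an $f$ lies in the closed group $A$, we may mollify and assume that $f$ is smooth. The isotopy $f_s=\id+s(f-\id)$ is then generated by a smooth time-dependent vector field $\xi_s=\sum_i a_{i,s}\partial_i$. Let $\chi$ be a bump function equal to $1$ near the support of $f$. For $a=a_{i,s}$ we have
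\[ 2a\,\partial_i=[\chi\partial_i,\,v_ia\,\partial_i]+[a\,\partial_i,\,\chi v_i\partial_i]. \]
So $\xi_s=\sum_{l=1}^{2m}[\alpha_{l,s},\beta_{l,s}]$, where all the fields are smooth in $(s,v)$ and supported in one compact set. Writing $e^{t\alpha}$ for the flow of $\alpha$, we obtain elements of $A$
\[ c_{s,t}=\prod_{l}\,[e^{t\beta_{l,s}},e^{t\alpha_{l,s}}]=\id+t^2\xi_s+O(t^3). \]
This Taylor expansion holds in every $C^j$ norm, uniformly in $s\in[0,1]$.

Given $k$, put $t=k^{-1/2}$, $F_0=\id$ and $F_{i+1}=c_{i/k,t}F_i$ for $0\le i<k$. Each factor $c_{i/k,t}$ is $\id+O(1/k)$ in every $C^j$ norm, and is within $O(k^{-3/2})$ of $f_{(i+1)/k}f_{i/k}^{-1}$. Thus, in the sup norm and with $L$ independent of $i$ and $k$,
\[ \|F_{i+1}-f_{(i+1)/k}\|\le(1+L/k)\|F_i-f_{i/k}\|+Lk^{-3/2}, \]
which gives $\|F_k-f\|=O(k^{-1/2})$. By the chain rule and induction on $j\ge 1$, we also have $\|D^jF_{i+1}\|\le(1+L/k)\|D^jF_i\|+L_j/k$, so $\|D^jF_i\|$ is bounded independently of $i$ and $k$. By Arzel\`a--Ascoli, the elements $F_k\in A$ converge to $f$ in $C^\infty$ as $k\to\infty$. Hence $f\in A$.
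\end{proof}

\subsection{The commutator argument}

\begin{defn}[after \cite{CM}]
A subgroup $A\subset G$ has \emph{codimension at most $d$} if no continuous map from a $(d+1)$-disc to $G$ remains injective after projection to $G/A$.
\end{defn}

\begin{lem}\label{lem:key}
Let $A\subset G$ be a closed subgroup of codimension at most $d$. Let $B_1,\dots,B_{2d+1}$ be disjoint balls, and let $f_i^t,g_i^t$ be flows in $B_i$. Then $[f_k^1,g_k^1]\in A$ for some $k$.
\end{lem}

\begin{proof}
For a set $I$ of indices, consider the continuous homomorphism
\[ f_I:\R^I\to G,\qquad (t_i)\mapsto\prod_{i\in I}f_i^{t_i}. \]
Call $I$ \emph{$f$-independent} if the closed subgroup $f_I^{-1}(A)$ of $\R^I$ contains no line through $0$. In that case this subgroup is discrete, so $f_I$ is injective modulo $A$ near $0$, and therefore $|I|\le d$. Define $g$-independence in the same way.

Take a maximal $f$-independent set $I$, and then a set $J$ maximal among the $g$-independent sets disjoint from $I$. (Either may be empty.) Some index $k$ lies in neither. By maximality, $f_{I\cup\{k\}}^{-1}(A)$ contains a line through $0$. This line is not in $\R^I$, so it has a point with $t_k=1$. Thus $f_k^1a\in A$ for some $a$ supported in $\bigcup_{i\in I}B_i$. Likewise $g_k^1b\in A$ for some $b$ supported in $\bigcup_{j\in J}B_j$. Since $I$, $J$ and $\{k\}$ are pairwise disjoint,
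\[ [f_k^1,g_k^1]=[f_k^1a,\,g_k^1b]\in A. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $X$ be the complement of the union of all open sets $U$ with $G(U)\subset A$. The group $A$ permutes these sets, so $A\subset\Stab(X)$. By fragmentation, $G(M-X)\subset A$. Suppose that $X$ contains $2d+1$ points, and surround them by disjoint balls $B_i$. No $G(B_i)$ is contained in $A$, so Lemma \ref{lem:generate} gives flows $f_i^t,g_i^t$ in $B_i$ with $[f_i^1,g_i^1]\notin A$. This contradicts Lemma \ref{lem:key}.
\end{proof}

\subsection{Behavior at the finite set}
Since $A$ is closed, it also contains the limits of elements of $G(M-X)$. We record the ones we need.

\para{Homeomorphism case}
Here a local statement will be enough.

\begin{lem}\label{lem:fix}
Let $r=0$ and let $B$ be a ball. If $f\in G(B)$ fixes a point $x\in B$, then $f$ lies in the closure of $G(B-\{x\})$.
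\end{lem}

\begin{proof}
Take $x=0$, and let $f$ be supported in $\{|v|\le R\}$. Choose a compactly supported homeomorphism $\lambda_k$ of $(0,\infty)$ with $\lambda_k(R)=2^{-k}R$, and set $h_k(v)=\lambda_k(|v|)\,v/|v|$. Interpolating linearly between $\lambda_k$ and the identity shows that $h_k\in G(B-\{x\})$. This group is normalized by $f$, so it contains $[f,h_k]$. Now apply Observation \ref{obs:shrink}.
\end{proof}

\para{Diffeomorphism case}
Let $r\ge1$ and $X\in\Conf_n(M)$. We use the terminology of \cite[\S2]{CM}.

\begin{defn}
Let $\Stab^r(X)$ consist of the elements of $G$ having the $r$-jet of the identity at each point of $X$, and let $\Stab^r(X)_0$ consist of the endpoints of isotopies that stay in $\Stab^r(X)$. Both are normal in $\Stab(X)$. The \emph{$r$-jet bundle} over $\Conf_n(M)$ is $J=G/\Stab^r(X)$, with projection $g\mapsto g(X)$. The \emph{extended jet group} is $\Stab(X)/\Stab^r(X)_0$. It acts on $\tilde J=G/\Stab^r(X)_0$ on the right, preserving the fibers over $\Conf_n(M)$.
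\end{defn}

The points of $J$ are the $r$-jets along $X$ of elements of $G$, and the quotient topology is the usual topology on jets. Indeed, taking jets is continuous. It is also open, because a jet near that of the identity is realized near the identity in a fixed $G_K$ by cutting off its Taylor polynomial (for $r=\infty$, by Borel's construction).

\begin{lem}\label{lem:cutoff}
The group $\Stab^r(X)_0$ lies in the closure of $G(M-X)$.
\end{lem}

\begin{proof}
Let $f_t$ be an isotopy that stays in $\Stab^r(X)$. Take disjoint balls centered at the points of $X$, and a bump function $\chi$ on $\R^m$ equal to $1$ near $0$. For small $\epsilon>0$, define $u_t$ to be the identity outside these balls, and
\[ u_t(v)=v+\chi(v/\epsilon)\,(f_t(v)-v) \]
in each of them. For integers $0\le i\le j\le r$, Taylor's theorem gives $D^i(f_t-\id)(v)=o(|v|^{j-i})$, uniformly in $t$. So by the Leibniz rule $u_t\to\id$ in $C^r$ as $\epsilon\to0$, uniformly in $t$. For small $\epsilon$, therefore, $u_t$ is an isotopy, and it agrees with $f_t$ on a neighborhood of $X$ independent of $t$. Thus $u_1^{-1}f_1$ lies in $G(M-X)$, and it tends to $f_1$ as $\epsilon\to0$.
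\end{proof}

\begin{lem}\label{lem:jetcover}
The projection $\tilde J\to J$ is a covering, and $\tilde J$ is connected.
\end{lem}

\begin{proof}
Write $S=\Stab^r(X)$ and $S_0=\Stab^r(X)_0$, and fix a complete Riemannian metric. Diffeomorphisms are open in the strong $C^1$ topology \cite[Chapter 2]{Hirsch}. So, for a small enough positive continuous function $\delta$ on $M$, the maps $x\mapsto\exp_x\xi(x)$ form an open neighborhood $V$ of the identity in $G$, where $\xi$ ranges over the convex set of compactly supported $C^r$ vector fields with $|\xi|+|\nabla\xi|<\delta$. If $u,v\in V$ have the same $r$-jets along $X$, then the segment between their vector fields gives a path from $u$ to $v$ with these same jets. Hence
\[ V^{-1}V\cap S\subset S_0. \]
As $S_0$ is normal in $S$, it follows that the open sets $VsS_0/S_0$, for $sS_0\in S/S_0$, are disjoint and each maps bijectively onto $VS/S$. The projection is continuous and open, so $VS/S$ is evenly covered, and so are its left translates. Finally, $\tilde J$ is connected because $G$ is.
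\end{proof}

The proof also shows that $S_0$ is open in $S$, so it is the identity component of $S$.

\section{Orbit classification theorem}\label{sec:orbit}

We need one property of a finite-dimensional CW complex $N$. Let $Z\subset N$ be nonempty, and let $e$ be an open cell of largest dimension among those meeting $Z$. Then
\begin{equation}\label{eq:cell}
Z\cap e \text{ is open in } Z,
\end{equation}
because $Z$ lies in the skeleton of dimension $\dim e$, in which $e$ is open. The first use of this is as in \cite[Lemma 3.1]{CM}.

\begin{lem}\label{lem:domain}
If a $k$-disc maps continuously and injectively to $N$, then $k\le\dim N$.
\end{lem}

\begin{proof}
Apply \eqref{eq:cell} to the image of the open disc. A nonempty open subset of $\R^k$ then injects continuously into a cell $e$, so $k\le\dim e$ by invariance of domain.
\end{proof}

The second use is to bring actions on CW complexes within reach of the automatic continuity theorem. This is needed only when no continuity is assumed.

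\begin{thm}[Mann {\cite[Theorem 1.2 and \S4.2]{Mann}}, after \cite{Rosendal, RS}]\label{thm:ac}
For $r=0$, every homomorphism from $G$ to a separable topological group is continuous on each $G_K$.
\end{thm}

\begin{lem}\label{lem:continuous}
Let $\Homeo_c(M)$ act on $N$. If the orbit of $y$ meets only countably many cells, then $g\mapsto gy$ is continuous.
\end{lem}

\begin{proof}
The closure $Z$ of the orbit lies in a countable subcomplex, so every subset of $Z$ is Lindel\"of. Let $Y$ be the union of the open subsets of $Z$ that are locally compact and second countable. Then $Y$ is invariant, locally compact and second countable. It is nonempty by \eqref{eq:cell}, so it meets, and hence contains, the orbit. Its one-point compactification $Y^+$ is compact and metrizable, so $\Homeo(Y^+)$ is a separable topological group. Apply Theorem \ref{thm:ac} to $G\to\Homeo(Y^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
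Let $y\in N$ have orbit $O$ and stabilizer $A$. The map $g\mapsto gy$ is continuous, by hypothesis or by Lemma \ref{lem:continuous}. So $A$ is closed and $G/A\to N$ is a continuous injection with image $O$. By Lemma \ref{lem:domain}, $A$ has codimension at most $\dim N$. Theorem \ref{thm:small} gives a finite set $X$ with
\[ G(M-X)\subset A\subset\Stab(X). \]
If $X$ is empty, then $O$ is a point. Assume from now on that $n=|X|\ge1$.

\para{Homeo case}
Define an equivariant map $p:O\to\Conf_n(M)$ by $p(gy)=g(X)$. It is onto, since $G$ is transitive on $\Conf_n(M)$. The stabilizer of any $z\in O$ is a conjugate of $A$, so it is closed and contains $G(M-p(z))$.

For a union $U$ of $n$ disjoint balls $B_1,\dots,B_n$, let $[U]\cong B_1\times\dots\times B_n$ be the set of configurations with one point in each ball. These sets form a basis for $\Conf_n(M)$. The group $G(U)=\prod G(B_i)$ is transitive on $[U]$. If an element of $G(U)$ fixes $p(z)\in[U]$, then it fixes $z$, by Lemma \ref{lem:fix} applied to each factor. Therefore
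\begin{center}
\emph{$p$ maps each $G(U)$-orbit in $p^{-1}[U]$ bijectively onto $[U]$.}
\end{center}
Call these orbits \emph{sheets}. If $z$ lies in a sheet over $[U]$ and in a sheet over $[U']$, choose $U''\subset U\cap U'$ with $p(z)\in[U'']$; then the sheet $G(U'')z$ lies in both. So the sheets form a basis for a topology on the set $O$. Call the resulting space $C$. The map $p:C\to\Conf_n(M)$ is continuous and open, so by the displayed statement it is a covering.

Next, the inclusion $C\to N$ is continuous. Given a sheet $G(U)z$, center the coordinates of the balls $B_i$ at the points of $p(z)$, and fix a bump function $\chi$ with $\chi(0)=1$. For $w=(w_1,\dots,w_n)\in[U]$ near $0$, let $\sigma_w\in G(U)$ be given by $v\mapsto v+\chi(v)w_i$ on $B_i$. The point of the sheet over $w$ is $\sigma_wz$, and as a point of $N$ this depends continuously on $w$.

Finally, $C$ is connected. The group $G$ permutes the sheets, so it acts on $C$ by homeomorphisms. Choose $U$ with $X\in[U]$. The component of $y$ is preserved by $G(M-X)$, which fixes $y$, and by $G(U)$, which moves $y$ within a connected sheet. These two groups generate $G$ by fragmentation, so this component is all of $C$.

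\para{Diffeo case}
By Lemma \ref{lem:cutoff}, $\Stab^r(X)_0\subset A\subset\Stab(X)$. So $\Gamma=A/\Stab^r(X)_0$ is a subgroup of the extended jet group, and $G/A=\tilde J/\Gamma$. By Lemma \ref{lem:jetcover}, $\tilde J$ is a connected cover of the $r$-jet bundle.
\end{proof}

\begin{rem}
The applications in \cite{CM} use two further facts for $r=0$, and both can be read off. First, $n\dim M\le\dim N$, by Lemma \ref{lem:domain}. Second, $A$ contains every isotopy $f_t$ that preserves $X$. Indeed, $f_ty$ is a path in the Hausdorff space $N$ with image in the countable set $p^{-1}(X)$, so it is constant.

The proof also applies when $N$ is a topological manifold. In that case Lemma \ref{lem:domain} is invariance of domain, and one takes $Y=N$ in Lemma \ref{lem:continuous}.
\end{rem}

As in \cite{CM}, a Baire category argument now classifies transitive actions.

\begin{cor}\label{cor:transitive}
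Let $\Homeo_c(M)$ act transitively on a manifold or countable finite-dimensional CW complex $N$ that is not a point. Then $N$ is an equivariant connected cover of some $\Conf_n(M)$.
\end{cor}

\begin{proof}
We have an equivariant continuous bijection $\iota:C\to N$, and $C$ is a countable union of compact sets. By Baire's theorem in a chart or top-dimensional cell of $N$, the image of one of them has nonempty interior. The map $\iota^{-1}$ is continuous on this interior, and hence everywhere by transitivity.
\end{proof}

\end{document}
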